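# The 14 generating roots of the quaternionic Lorentzian Leech lattice: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract:** Basak proved, with a computer, that the reflection group of the quaternionic Lorentzian Leech lattice $L$ is generated by the order 4 reflections in 14 roots, indexed by the points and lines of the projective plane over $\mathbb F_2$. We give a short proof by hand. The only result it quotes is that an even unimodular lattice of dimension 24 without roots has covering radius $\sqrt2$. We then show that these reflections generate all of $\operatorname{Aut}(L)$.

*Keywords:* Hurwitz integers, Leech lattice, quaternionic hyperbolic reflection group, Fano plane.

## 1. Introduction

Let $L\cong 3E_8\oplus H\cong\Lambda\oplus H$ be the Lorentzian Leech lattice over the Hurwitz integers $\mathcal H$. Here $\Lambda$ is the Leech lattice and $H$ is the hyperbolic cell. Allcock [A1] showed that the reflection group $R(L)$ has finite index in $\operatorname{Aut}(L)$. Basak [B1] exhibited 14 roots of $3E_8\oplus H$ whose diagram $D$ is the incidence graph of $P^2(\mathbb F_2)$, and proved that their order 4 reflections generate $R(L)$ [B1, Theorem 5.3].

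Basak's proof is the only one we know of. It uses the Heisenberg group to produce 81 roots of $\Lambda\oplus H$ whose reflections generate $R(L)$. A computer search finds an isomorphism with $3E_8\oplus H$, and a second program reduces each of the 81 roots to a root of $D$.

We work in one coordinate system, with the null vector $\rho=(2+i+j+k;1^7)$. The roots of height one with respect to $\rho$ are called Leech roots. They lie above the points of $\Lambda$, and their reflections generate $R(L)$. Each root of $D$ is at most one reflection away from a Leech root. By reducing a single root, in five lines, we show that if the group of $D$ contains the reflections in a Leech root $r$, then it contains those in $r-\rho$. It follows that the Leech roots reached from $D$ are exactly those above some submodule of $\Lambda$. Since $D$ spans $L$, this submodule is $\Lambda$.

The closest earlier work is Allcock's computer-free proof [A2] of the Eisenstein analogue, a theorem of Basak [B2]. We take three ideas from it: coordinates indexed by a projective plane, a null vector fixed by the collineations, and pairs of roots differing by that null vector. In [A2] the Leech lattice is recognized from a classification of Eisenstein Niemeier lattices, and a lemma on invariant overlattices is also needed. Here a count (4.2) and a closure argument (5.4) suffice, and we never use the group law of the Heisenberg group.

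The height reduction in 4.4 is Conway's method [C2], in the quaternionic form of [A1] and [B1, Lemma 4.3]. Products of two reflections like those in 5.3 occur in [B1, Lemma 4.2], which follows [A1]. We prove both statements in full. For related lattices built from incidence graphs, see [HR] and [BM].

The generation theorem is 5.5. Section 6 is a supplement proving that $R(L)=\operatorname{Aut}(L)$. The abstract of [B1] states the theorem in this stronger form, but the text leaves the equality unchecked [B1, 5.5, Remark 3].

## 2. Preliminaries

**2.1. The Hurwitz integers.** Let $\mathfrak p\subset\mathcal H$ consist of the quaternions with integer coordinates of even sum. It is a two-sided ideal, generated on either side by any element of norm 2, and we have $\mathfrak p^2=2\mathcal H$ and $\mathcal H/\mathfrak p=\mathbb F_4$. With the form $\operatorname{Re}(\bar xy)$ it is the root lattice $D_4$, of determinant 4. Put
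$$\theta=i+j,\qquad Q=\{\pm1,\pm i,\pm j,\pm k\},\qquad I=\mathfrak p\cap\operatorname{Im}\mathbb H .$$
Then $Q$ is the group of units congruent to 1 modulo $\mathfrak p$. The conjugates of $\theta$ by units are the twelve elements $\pm i\pm j$, $\pm j\pm k$, $\pm k\pm i$, and every element of $I$ is a sum of these.

*Every point of $\operatorname{Im}\mathbb H$ has distance at most 1 from $I$, with equality only on $i+I$.* To see this, round the three coordinates to integers, and let $\delta\le 1/2$ be the largest error. If the rounded point is in $I$, the squared distance is at most $3/4$. If not, round the worst coordinate the other way. The squared distance is then at most $(1-\delta)^2+2\delta^2$, which equals 1 for $\delta=0$ and is smaller otherwise.

**2.2. Lattices.** Lattices are right $\mathcal H$-modules with a Hermitian form satisfying $\langle ua,vb\rangle=\bar a\langle u,v\rangle b$. We write $v^2=\langle v,v\rangle$. Our sign is opposite to that of [B1], so definite lattices are positive definite. The *real form* of a lattice is the underlying $\mathbb Z$-lattice with the form $\operatorname{Re}\langle\ ,\ \rangle$. If all inner products lie in $\mathfrak p$, the real form is integral and even.

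We quote the following fact ([C1] and [CPS]; see also [Bo]). The covering radius is an input to Basak's proof as well.

> A positive definite even unimodular $\mathbb Z$-lattice of dimension 24 with no vectors of norm 2 is the Leech lattice. Its covering radius is $\sqrt2$.

**2.3. Reflections.** Suppose that all inner products in a lattice lie in $\mathfrak p$. A *root* is a vector of norm 2. For a root $r$ and $\mu\in Q$, the map
$$\phi_r^\mu(v)=v-r(1-\mu)\langle r,v\rangle/2$$
is an automorphism of the lattice. It is a reflection of order 4 when $\mu\ne\pm1$, and $\phi_r^{-1}$ is the square of $\phi_r^i$. As in [B1, 2.4], the *reflection group* is the group generated by all these maps. For a unit $u$ and an automorphism $\gamma$ we have
$$\phi_{ru}^\mu=\phi_r^{u\mu\bar u},\qquad \gamma\phi_r^\mu\gamma^{-1}=\phi_{\gamma r}^\mu. \tag{1}$$

## 3. The 14 node diagram

**3.1. Coordinates for the roots.** Label the elements of $\mathbb F_2^3$ by $0,1,\dots,7$, using binary expansion. Thus $1,\dots,7$ are the points of $P^2(\mathbb F_2)$. Give $\mathbb H^8$ the basis $e_0,\dots,e_7$ and the form
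$$\langle u,v\rangle=-\bar u_0v_0+\bar u_1v_1+\dots+\bar u_7v_7 .$$
To a point $a$ and a line $l=\{a,b,c\}$ attach the vectors
$$x_a=e_a\theta,\qquad l=e_0+e_a+e_b+e_c .$$
These 14 vectors have norm 2. Distinct points are orthogonal, and so are distinct lines. The product $\langle x_a,l\rangle$ is $\bar\theta$ if $a\in l$ and is 0 otherwise. Let $D$ be this set of vectors, and let $L$ be its $\mathcal H$-span. All inner products in $L$ lie in $\mathfrak p$.

Since $\theta Q\theta^{-1}=Q$, *the maps $\phi_{x_a}^\mu$ are the left multiplications of the $a$-th coordinate by the elements of $Q$.* We call them point reflections.

**3.2. Lemma.** *$L$ consists of the $v\in\mathcal H^8$ for which $a\mapsto v_a \bmod\mathfrak p$ is an affine map $\mathbb F_2^3\to\mathbb F_4$. Its real form is even and unimodular.*

*Proof.* $L$ contains the $x_a$ and $e_0\theta=l\theta-\sum_{a\in l}x_a$, so it contains $\mathfrak p^8$. Modulo $\mathfrak p$ the lines are the functions $1+f$, where $f$ is a nonzero linear form on $\mathbb F_2^3$. Their $\mathbb F_4$-span is the 4-dimensional space of affine maps. So the determinant of the real form has absolute value $4^8/(4^4)^2=1$. ∎

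**3.3. Comparison with Basak's roots.** Change the sign of the form in [B1, 3.1]. The 14 roots of $3E_8\oplus H$ listed there then have the inner products above, with $i-1$ in place of $\bar\theta$. Multiplying all the $x_a$ by a suitable unit removes this difference, and by (1) it does not change the set of reflections.

The common Gram matrix has rank 8, so there is an isometric embedding $L\to 3E_8\oplus H$ matching the two sets of roots. It is onto, because the real form of $L$ is unimodular and that of $3E_8\oplus H$ is integral of the same rank. So our $L$ and $D$ are those of [B1].

## 4. The Leech roots and the height of a root

**4.1. A null vector.** Let
$$\rho=(2+i+j+k;\,1,1,1,1,1,1,1).$$
Then $\rho^2=0$. All coordinates are congruent to 1 modulo $\mathfrak p$, so $\rho\in L$.

**4.2. Lemma.** *No root of $L$ is orthogonal to $\rho$.*

*Proof.* Suppose $v$ is such a root, and let $a,b$ run over the seven points. From $\langle\rho,v\rangle=0$ we get $7|v_0|^2=|\sum v_a|^2$. Hence
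$$14=7v^2=7\sum_a|v_a|^2-\Big|\sum_a v_a\Big|^2=\sum_{a<b}|v_a-v_b|^2 .$$
If the $v_a$ took at most two values, the last sum would be a multiple of 6, 10 or 12. So they take at least three values.

A pair that is incongruent modulo $\mathfrak p$ contributes at least 1 to the sum. A congruent but unequal pair contributes at least 2. By Lemma 3.2, the congruence classes among $v_1,\dots,v_7$ have sizes $(2,2,2,1)$, $(4,3)$ or $(7)$.

- In the first case there are 18 incongruent pairs.
- In the second there are 12 incongruent pairs and at least 2 congruent unequal pairs.
- In the third there are at least 11 congruent unequal pairs.

So the sum is at least 16, a contradiction. ∎

**4.3. Leech roots.** Put $w=\rho\theta/2$. Then
$$\langle w,x_a\rangle=1,\qquad \langle w,L\rangle=\mathcal H,\qquad w\theta=-\rho,\qquad w\mathfrak p=\rho\mathcal H .$$
The *height* of $v\in L$ is the integer $\operatorname{ht}(v)=|\langle w,v\rangle|^2$. A *Leech root* is a root $r$ with $\langle w,r\rangle=1$, or equivalently $\langle\rho,r\rangle=\theta$. Every root of height 1 is a unit multiple of a Leech root.

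Let $\Lambda$ be the sublattice of $L$ orthogonal to $x_1$ and $w$, and let $\pi$ be the orthogonal projection onto $\Lambda\otimes\mathbb R$. For $v\in L$, set $m=\langle w,v\rangle\in\mathcal H$ and $n=\langle x_1,v-x_1m\rangle\in\mathfrak p$. Then
$$v=\lambda+x_1m+wn,\qquad \lambda=\pi(v)\in\Lambda,\qquad v^2=\lambda^2+2|m|^2+2\operatorname{Re}(\bar mn). \tag{2}$$
So $L$ is the orthogonal sum of $\Lambda$ and $x_1\mathcal H+\rho\mathcal H$. The second summand is a hyperbolic cell, with null basis $\rho$ and $x_1-w(1+i)$. The real form of $\Lambda$ is therefore positive definite, even and unimodular, of dimension 24. By Lemma 4.2 and 2.2, it has covering radius $\sqrt2$.

By (2), the Leech roots are the vectors $\lambda+x_1+wn$ with $\lambda\in\Lambda$, $n\in\mathfrak p$ and $\operatorname{Re}n=-\lambda^2/2$. We say that such a root lies *above* $\lambda$. Since $\operatorname{Re}\mathfrak p=\mathbb Z$, *there is a Leech root $r$ above each $\lambda\in\Lambda$, and the Leech roots above $\lambda$ are exactly the $r+wt$ with $t\in I$.*

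Case (b) of the next lemma is needed only in section 6.

**4.4. Lemma.** *Let $v\in L$ be either (a) a root of height greater than 1, or (b) a null vector of positive height that is orthogonal to no root. Then $\operatorname{ht}(\phi_r^i v)<\operatorname{ht}(v)$ for some Leech root $r$.*

*Proof.* Let $y=v\langle w,v\rangle^{-1}$, so that $\langle w,y\rangle=1$ and $0\le y^2\le1$. For a Leech root $r$, put $q=1+i-\langle r,y\rangle$. Then
$$\langle w,\phi_r^iy\rangle=1-(1-i)\langle r,y\rangle/2=(1-i)q/2,$$
so we need $|q|^2<2$.

Since $y-r$ is orthogonal to $w$, its norm is $d=(\pi(y)-\pi(r))^2$. Expanding $(y-r)^2$ gives $\operatorname{Re}q=(d-y^2)/2$. By the covering radius we can choose $r$ with $d\le2$. Then $|\operatorname{Re}q|\le1$, with equality only if $y^2=0$ and $\operatorname{Re}q=1$.

Replacing $r$ by $r+wt$, with $t\in I$, replaces $q$ by $q+t$. By 2.1 we can therefore achieve $|q|^2<2$, unless $y^2=0$ and $q\in1+i+I$. In that event $t=\langle r,y\rangle$ lies in $I$, and the root $r+wt$ is orthogonal to the null vector $v$. This was excluded. ∎

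## 5. Generators for the reflection group of $L$

**5.1. The roots reached from $D$.** Let $G$ be the group generated by the order 4 reflections in the roots of $D$. Let $\Phi$ be the set of roots $r$ such that $\phi_r^\mu\in G$ for all $\mu\in Q$. By (1), $\Phi$ is stable under $G$ and under multiplication by units. We must show that $\Phi$ contains every root.

On each line $l$ choose a point, and let $l'$ be obtained from $l$ by changing the entry at that point from 1 to $-k$. Then $l'$ is the image of $l$ under a point reflection, and
$$\langle\rho,l'\rangle=-(2-i-j-k)+(2-k)=\theta .$$
So the set $D'$ of the seven $x_a$ and the seven $l'$ consists of Leech roots. Like $D$, it spans $L$ and its reflections generate $G$.

For $t\in I$, define
$$T_t(v)=v+wt\langle w,v\rangle .$$
This map preserves the form because $\bar t=-t$, and it preserves $L$ because $w\mathfrak p\subset L$. We have $T_tT_{t'}=T_{t+t'}$. For an automorphism $g$ and a unit $u$,
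$$gw=wu\quad\text{implies}\quad gT_tg^{-1}=T_{ut\bar u}. \tag{3}$$
For a Leech root $r$ we have $T_t(r)=r+wt$. In particular, $T_\theta(r)=r-\rho$.

**5.2. Lemma.** $T_\theta(\Phi)\subseteq\Phi$.

*Proof.* It suffices to show that $\rho-r\in\Phi$ for all $r\in D'$. For then $T_\theta GT_\theta^{-1}\subseteq G$, and (1) gives the lemma. The collineations of the plane fix $\rho$, preserve $\Phi$, and are transitive on incident point-line pairs. So we need only treat
$$\begin{aligned}
\rho-x_1&=(2+i+j+k;\ 1-i-j,1,1,1,1,1,1),\\
\rho-l'&=(1+i+j+k;\ 1+k,0,0,1,1,1,1).
\end{aligned}$$

Let $l_1,l_2,l_3$ be the lines $\{1,2,3\}$, $\{1,4,5\}$, $\{1,6,7\}$, and consider
$$\begin{aligned}
s_1&=(2+i+j+k;\ 1+i+j,1,1,1,1,1,1),\\
s_2&=(1+i+j+k;\ i+j,0,0,1,1,1,1),\\
s_3&=(i+j+k;\ -1+i+j,0,0,0,0,1,1),\\
s_4&=(i+j+k;\ -1+i+j,0,0,0,0,i,j),\\
s_5&=(k;\ -1,0,0,0,0,-j,-i).
\end{aligned}$$
Since $\langle l_1,s_1\rangle=\langle l_2,s_2\rangle=1-k$, we have
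$$\phi_{l_1}^{-k}s_1=s_1-l_1=s_2,\qquad \phi_{l_2}^{-k}s_2=s_2-l_2=s_3 .$$
Point reflections take $s_3$ to $s_4$. Since $\langle l_3,s_4\rangle=-1+i+j-k$, we have
$$\phi_{l_3}^{j}s_4=s_4-l_3(i+j)=s_5 .$$
Point reflections take $s_5$ to $l_3k$. Hence $s_1,\dots,s_5\in\Phi$.

Now $j(1+k)=i+j$, so a point reflection takes $\rho-l'$ to $s_2$. Also $j(1-i-j)=1+j+k$, so a point reflection takes $\rho-x_1$ to the vector obtained from $s_1$ by the substitution $i\to j\to k\to i$. This substitution is a ring automorphism that preserves $Q$ and fixes the coordinates of the lines. So the reduction above remains valid after the substitution, and $\rho-x_1\in\Phi$ too. ∎

Let $E$ be the set of the two units $(1+i+j\pm k)/2$. They generate the unit group $\mathcal H^*=2\cdot A_4$, since their images generate different subgroups of order 3 in $A_4$. Each $\epsilon\in E$ satisfies $\epsilon+\bar\epsilon=1$.

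**5.3. Lemma.** *Let $r$ be a Leech root and $\epsilon\in E$. There is a product $g=g_{r,\epsilon}$ of a reflection in $r$ and a reflection in $T_\theta(r)$ such that $gw=w\epsilon$. For every Leech root $s$, the vector $g(s)\bar\epsilon$ is a Leech root above $\pi(s)\bar\epsilon+\pi(r)\epsilon$.*

*Proof.* Let $r'=T_\theta(r)=r+w\theta$, and let $(\mu,\nu)$ be $(-j,i)$ or $(-i,j)$. Then
$$\phi_r^\mu(w)=\big(w(1+\mu)-r\big)\frac{1-\mu}2,\qquad \phi_{r'}^\nu(w)=\big(w(1+\nu)-r'\big)\frac{1-\nu}2 .$$
The two bracketed vectors are equal, because $\nu-\mu=\theta$. So $g=(\phi_{r'}^{\nu})^{-1}\phi_r^\mu$ multiplies $w$ on the right by
$$(1-\nu)^{-1}(1-\mu)=(1+\nu)(1-\mu)/2 .$$
The two choices of $(\mu,\nu)$ give the two elements of $E$.

Since $w=g(w\bar\epsilon)$, we have $\langle w,gs\rangle=\langle w\bar\epsilon,s\rangle=\epsilon$. So $g(s)\bar\epsilon$ is a Leech root. By the reflection formula, $gs=s+rc+wc'$ for some $c,c'\in\mathbb H$. Pairing with $w$ gives $c=\epsilon-1$, so $c\bar\epsilon=1-\bar\epsilon=\epsilon$. Now apply $\pi$ to $g(s)\bar\epsilon$. ∎

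**5.4. Lemma.** *Every Leech root lies in $\Phi$.*

*Proof.* By Lemma 5.2, $g_{r,\epsilon}\in G$ for every Leech root $r\in\Phi$. Taking $r=x_1$, we see that for every unit $u$ some element of $G$ sends $w$ to $wu$. By (3) and Lemma 5.2, $T_t(\Phi)\subseteq\Phi$ for all twelve conjugates $t$ of $\theta$, and hence for all $t\in I$. So if one Leech root above $\lambda$ lies in $\Phi$, they all do. Let $S\subseteq\Lambda$ be the set of such $\lambda$.

We have $0=\pi(x_1)\in S$, and Lemma 5.3 gives
$$S\bar\epsilon+S\epsilon\subseteq S\qquad(\epsilon\in E).$$
In particular $S\epsilon\subseteq S$, so $Su=S$ for every unit $u$. The inclusion now reads $S+S\subseteq S$. The units generate $\mathcal H$ additively, so $S$ is an $\mathcal H$-submodule of $\Lambda$. It contains $\pi(D')$, which spans $\pi(L)=\Lambda$. Hence $S=\Lambda$. ∎

**5.5. Theorem** (Basak). *The reflection group $R(L)$ is generated by the reflections of order 4 in the 14 roots of $D$.*

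*Proof.* We show by induction on the height that every root lies in $\Phi$. There is no root of height 0, by Lemma 4.2. The roots of height 1 lie in $\Phi$, by Lemma 5.4. Any other root is taken to a root of smaller height by a reflection in a Leech root, by Lemma 4.4, and this reflection belongs to $G$. ∎

## 6. The full automorphism group

**6.1. The group of the quaternionic Leech lattice.** This section uses two more published facts. Up to isometry, exactly one Hermitian $\mathcal H$-lattice has the Leech lattice as its real form [Q]. Its automorphism group is the perfect double cover $2\cdot G_2(4)$ of the simple group $G_2(4)$ [W]. So our $\Lambda$ is the lattice used in [B1], and every proper normal subgroup of $\operatorname{Aut}(\Lambda)$ lies in $\{\pm1\}$.

**6.2. Theorem.** $G=\operatorname{Aut}(L)$.

*Proof.* By Theorem 5.5, $G$ is normal in $\operatorname{Aut}(L)$. Let $\gamma\in\operatorname{Aut}(L)$. We modify $\gamma$ by elements of $G$.

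The primitive null vector $\gamma\rho$ is orthogonal to no root. By Lemma 4.4(b) we may assume that it has height 0. By (2) it is then a unit multiple of $\rho$, so $\gamma w$ is a unit multiple of $w$. Using the $g_{x_1,\epsilon}$, we may assume that $\gamma w=w$.

Next we show that the stabilizer of $w$ in $G$ is transitive on Leech roots. By Lemma 5.3, the element $g_{r,\epsilon}\,g_{x_1,\epsilon}^{-1}$ fixes $w$ and shifts the projection of each Leech root by $\pi(r)\epsilon$. This is an arbitrary element of $\Lambda$. By normality and (3), $G$ contains $T_{ut\bar u-t}$ for every unit $u$ and every $t\in I$. Since $\theta=(j+k)-(k-i)$, it contains $T_\theta$, and hence every $T_t$. This proves transitivity. So we may assume that $\gamma$ also fixes $x_1$, that is, $\gamma\in\operatorname{Aut}(\Lambda)$.

By 6.1, it remains to find an element of $G\cap\operatorname{Aut}(\Lambda)$ other than $\pm1$. For a line $l$ we have $\langle l,\rho\rangle=1-i-j-k$, so $\phi_l^{-i}\rho=\rho-l(1-k)$. Let $h_l\in G$ be $\phi_l^{-i}$ followed by left multiplication by $-k$ at the three points of $l$. Then
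$$h_l\rho=(1+i+j+2k;\,1,1,1,1,1,1,1),$$
which does not depend on $l$.

Take $l=\{2,4,6\}$ and $m=\{2,5,7\}$, and put $h=h_m^{-1}h_l$. It fixes $\rho$, $x_1$ and $x_3$. So it lies in $\operatorname{Aut}(\Lambda)$ and fixes the norm 4 vector $\pi(x_3)$, whence $h\neq-1$. Finally $h\ne1$, because $h_l$ fixes $e_5$ and $h_m$ does not. ∎

**6.3. Remarks.**

1. The theorem concerns all the order 4 reflections in the 14 roots. The 14 reflections $\phi_r^i$ alone would not suffice. With the normalization of [B1] the Gram matrix of $D$ has entries in $\mathbb Z[i]$, so they preserve the $\mathbb Z[i]$-span of $D$, while $\phi_r^j$ does not.

2. The null vector $\rho$ is not the Weyl vector of [B1]. We neither use nor reprove the separate result [B1, Proposition 5.4] that the mirrors of $D$ are the ones closest to the Weyl vector.
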